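\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UT}{\mathsf{T}}
\newcommand{\wc}{\xrightarrow{\mathcal{W}_2}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\us}{\bm{u}_*}
\newcommand{\vs}{\bm{v}_*}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bO}{\bm{O}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tG}{\widetilde{G}}
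\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\cf}{\check{\bm{f}}}
\newcommand{\cg}{\check{\bm{g}}}
\newcommand{\cu}{\check{\bm{u}}}
\newcommand{\cv}{\check{\bm{v}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof of State Evolution for Orthogonal Approximate Message Passing in Rectangular Spiked Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the state evolution theorem of Chen, Liu and Ma for orthogonal approximate message passing (OAMP) in the rectangular spiked model with rotationally invariant noise. We feed Gaussian vectors separately to the matrix step and to the entrywise step of the algorithm, and check that the two resulting families of vectors have the same limiting inner products. One family is then carried onto the other by a rotation that is Haar distributed among those fixing the signals. Such a rotation preserves the law of the observation, and the theorem follows. The proof needs no earlier state evolution theorem, no polynomial approximation of the denoisers, and no non-degeneracy of the covariances.
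\end{abstract}

\section{Introduction}\label{sec:intro}

We study the recovery of two vectors $\us\in\R^M$ and $\vs\in\R^N$ from the rectangular spiked matrix
\begin{equation}\label{eq:model}
\bY=\frac{\theta}{\sqrt{MN}}\,\us\vs^\UT+\bW\in\R^{M\times N}.
\end{equation}
Here $\theta\ge0$ sets the signal strength, and the noise $\bW$ is rotationally invariant (RI).

When the noise has i.i.d.\ Gaussian entries, approximate message passing (AMP) can exploit prior information on the signals, and a deterministic recursion called state evolution (SE) describes its iterates \cite{BM11,MV21}. The standard proof conditions on past iterates, following Bolthausen \cite{Bol14}. The same technique gives the SE of orthogonal and vector AMP for RI matrices \cite{MP17,RSF19,Tak20}, and of more general AMP algorithms \cite{Fan22}.

For spiked models with RI noise, the behavior of principal component analysis was determined in \cite{BGN12}. Dudeja, Liu and Ma \cite{DLM24} introduced OAMP algorithms that apply a nonlinear function to the spectrum of a symmetric observation. Chen, Liu and Ma \cite{CLM26} extended them to \eqref{eq:model}, and the optimal fixed points were later matched with replica predictions \cite{CSB26}. The main theorem of \cite{CLM26} is the SE of these algorithms, with the proof deferred to \cite[Appendices B and C]{CLM25}. The difficulty is that $\bY$ is not RI. In \cite{DLM24}, on which that work builds, each denoiser output is split into a signal part and a remainder, and the algorithm is approximated by an auxiliary one driven by $\bW$. The auxiliary algorithm is then analyzed with general SE theorems for RI matrices, which are substantial results themselves.\footnote{Our description of the earlier route is based on \cite{DLM24}. We have not examined the appendices of \cite{CLM25}.}

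In this work, we prove the theorem of \cite{CLM26} directly. The law of $\bY$ is still invariant under the rotations that fix $\us$ and $\vs$, and this smaller group suffices. The spike is never separated from the noise in the analysis of the iterates. That analysis reduces to a comparison of two Gram matrices, in which the trace-free condition cancels one term and the divergence-free condition cancels another.

Several ingredients come from earlier work. Building a Haar matrix adaptively from Gaussian vectors is a form of the conditioning technique, made explicit in Lu's Householder Dice \cite{Lu21}; see \cite{CO26} for a Gram--Schmidt version. Coupling an algorithm to a Gaussian comparison process, and then concluding by stability, is the approach of Reeves \cite{Ree25} for Gaussian matrices. The $2\times2$ resolvent calculation behind Lemma~\ref{lem:spec} follows \cite{BGN12}. Our contribution is to apply the coupling to the signal-fixing rotations of $\bY$ itself, with the two steps of the algorithm modeled separately.

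\subsection{Notation and Assumptions}

Sequences are indexed by $N$, and all limits and order symbols hold almost surely. Put $L\triangleq M+N$. We write $\bm x\simeq\bm y$ if $\|\bm x-\bm y\|=o(\sqrt N)$. For a matrix $\bm X$ with a fixed number of columns, $\bm X\wc\mathsf X$ means that the empirical law of its rows converges to the law of $\mathsf X$ in Wasserstein-2 distance. Equivalently, row averages of all pseudo-Lipschitz functions of order 2 converge. For a finite signed measure $\chi$, set $\langle\psi\rangle_\chi\triangleq\int\psi\,d\chi$ and $\cS_\chi(z)\triangleq\int(z-\lambda)^{-1}d\chi(\lambda)$.

\begin{assumption}[Signal and Noise Models]\label{as:model}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $M/N\to\delta\in(0,1]$.
\item The side information $\bm a,\bm b$ has a fixed number of columns. We have $(\us,\bm a)\wc(\mathsf U_*,\mathsf A)$ and $(\vs,\bm b)\wc(\mathsf V_*,\mathsf B)$, with $\E\mathsf U_*^2=\E\mathsf V_*^2=1$.
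\item $\bW=\bm U\diag(\bm\sigma)\bm V^\UT$, where $\bm U,\bm V$ are Haar orthogonal matrices, independent of each other and of $(\bm\sigma,\us,\bm a,\vs,\bm b)$. Moreover $\|\bW\|_\op\le C$, and the empirical spectral law of $\bW\bW^\UT$ converges weakly to a deterministic measure $\mu$. That of $\bW^\UT\bW$ then converges to $\tmu\triangleq\delta\mu+(1-\delta)\delta_{\{0\}}$.
\end{enumerate}
\end{assumption}

This is the model of \cite{CLM26}, except that we do not require $\mu$ to have a H\"older density. We ignore the finitely many dimensions in which $\us$ or $\vs$ vanishes. Two standard facts are used repeatedly; Appendix~\ref{app:facts} proves them. Both hold however the different dimensions are coupled.

\begin{fact}\label{f:quad}
Let $\bg,\bg'$ be independent standard Gaussian vectors of dimension at most $L$, independent of $(\bA,\bm x)$. If $\|\bA\|_\op=O(1)$ and $\|\bm x\|=O(\sqrt N)$, then $\bg^\UT\bA\bg-\Tr\bA$, $\bg^\UT\bA\bg'$ and $\bm x^\UT\bg$ are $o(N)$.
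\end{fact}

\begin{fact}\label{f:w2}
Let $\bm X\wc\mathsf X$, where $\bm X$ has $M$ or $N$ rows.
\begin{enumerate}[label=(\alph*)]
\item If $h$ is Borel, grows at most quadratically, and is almost surely continuous at $\mathsf X$, then the row average of $h$ tends to $\E h(\mathsf X)$.
\item If $\bm X'\simeq\bm X$ column by column, then $(\bm X,\bm X')\wc(\mathsf X,\mathsf X)$.
\item If $\bm Z$ is independent of $\bm X$ and has i.i.d.\ $\mathcal N(0,\Sigma)$ rows, then $(\bm X,\bm Z)\wc(\mathsf X,\mathsf Z)$, where $\mathsf Z\sim\mathcal N(0,\Sigma)$ is independent of $\mathsf X$.
\end{enumerate}
\end{fact}

\section{Preliminaries on Spectral Analysis}\label{sec:spec}

The SE is expressed through three measures from \cite{CLM26}. Let
\[
\widehat\bY\triangleq\begin{bmatrix}\bm0&\bY\\ \bY^\UT&\bm0\end{bmatrix},\qquad
\widehat{\bm u}_*\triangleq\begin{bmatrix}\us\\ \bm0\end{bmatrix},\qquad
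\widehat{\bm v}_*\triangleq\begin{bmatrix}\bm0\\ \vs\end{bmatrix}.
\]

\begin{definition}[Signal--Eigenspace Spectral Measures]
The measures $\nu_{M,1},\nu_{N,2}$ and the signed measure $\nu_{L,3}$ are specified by
\[
\langle\psi\rangle_{\nu_{M,1}}=\frac{\us^\UT\psi(\bY\bY^\UT)\us}{M},\qquad
\langle\psi\rangle_{\nu_{N,2}}=\frac{\vs^\UT\psi(\bY^\UT\bY)\vs}{N},\qquad
\langle\psi\rangle_{\nu_{L,3}}=\frac{\widehat{\bm u}_*^\UT\psi(\widehat\bY)\widehat{\bm v}_*}{L}.
\]
\end{definition}

The next lemma contains \cite[Lemma 1(a),(b)]{CLM26}. We prove it in Appendix~\ref{app:spec}.

\begin{lemma}\label{lem:spec}
Under Assumption~\ref{as:model}, $\|\bY\|_\op=O(1)$ and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The three measures converge weakly to deterministic, compactly supported limits $\nu_1,\nu_2,\nu_3$. With $\mathcal C(z)\triangleq z\cS_\mu(z)\cS_{\tmu}(z)$, these are determined by
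\[
\cS_{\nu_1}(z)=\frac{\cS_\mu(z)}{1-\theta^2\mathcal C(z)},\quad
\cS_{\nu_2}(z)=\frac{\cS_{\tmu}(z)}{1-\theta^2\mathcal C(z)},\quad
\cS_{\nu_3}(z)=\frac{\sqrt\delta}{1+\delta}\,\frac{\theta\,\mathcal C(z^2)}{1-\theta^2\mathcal C(z^2)}.
\]
\item Call a Borel function $\psi$ on $[0,\infty)$ \emph{regular} if it is bounded on bounded sets and continuous at $(\tmu+\nu_1+\nu_2)$-almost every point. For regular $\psi$,
\begin{gather*}
\tfrac1M\Tr\psi(\bY\bY^\UT)\to\langle\psi\rangle_\mu,\qquad
\tfrac1N\Tr\psi(\bY^\UT\bY)\to\langle\psi\rangle_{\tmu},\\
\tfrac1M\us^\UT\psi(\bY\bY^\UT)\us\to\langle\psi\rangle_{\nu_1},\qquad
\tfrac1N\vs^\UT\psi(\bY^\UT\bY)\vs\to\langle\psi\rangle_{\nu_2},\\
\tfrac1L\us^\UT\psi(\bY\bY^\UT)\bY\vs\to\langle\sigma\psi(\sigma^2)\rangle_{\nu_3}.
\end{gather*}
\end{enumerate}
\end{lemma}

Continuous functions are regular, and so are products of regular functions.

\section{Orthogonal AMP Algorithm}\label{sec:algo}

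\subsection{OAMP Algorithm}

\begin{definition}[OAMP Algorithms \cite{CLM26}]\label{def:oamp}
For $t\ge1$, the iterates are
\begin{equation}\label{eq:oamp}
\begin{aligned}
\bm u_t&=F_t(\bY\bY^\UT)\,f_t(\bm u_{<t};\bm a)+\tF_t(\bY\bY^\UT)\bY\,g_t(\bm v_{<t};\bm b),\\
\bm v_t&=G_t(\bY^\UT\bY)\,g_t(\bm v_{<t};\bm b)+\tG_t(\bY^\UT\bY)\bY^\UT f_t(\bm u_{<t};\bm a).
\end{aligned}
\end{equation}
The matrix denoisers $F_t,\tF_t,G_t,\tG_t$ act on eigenvalues, and the iterate denoisers $f_t,g_t$ act entrywise. They satisfy the \emph{trace-free} and \emph{divergence-free} conditions
\begin{gather}
\langle F_t\rangle_\mu=\langle G_t\rangle_{\tmu}=0,\label{eq:tf}\\
\E[\mathsf Z_{u,s}\,f_t(\mathsf U_{<t};\mathsf A)]=\E[\mathsf Z_{v,s}\,g_t(\mathsf V_{<t};\mathsf B)]=0\qquad(s<t),\label{eq:df}
\end{gather}
where the SE variables are defined in Section~\ref{sec:se}.
\end{definition}

An initialization independent of $\bW$ is treated as an extra column of $\bm a$ and $\bm b$. We have written \eqref{eq:df} without derivatives, as in \cite{DLM24}. It follows from the condition $\E[\partial_sf_t]=\E[\partial_sg_t]=0$ of \cite{CLM26} by Stein's identity $\E[\mathsf Z_{u,s}f_t]=\sum_{r<t}\E[\mathsf Z_{u,s}\mathsf Z_{u,r}]\,\E[\partial_rf_t]$. This identity is valid, even for singular covariances, when the denoiser is Lipschitz and almost surely differentiable at the SE variables.

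The statement in \cite{CLM26} leaves the regularity of the denoisers implicit. Some condition is necessary (Appendix~\ref{app:jump}). The following one covers all continuous matrix denoisers and all Lipschitz iterate denoisers.

\begin{assumption}[Denoisers]\label{as:reg}
The matrix denoisers are regular. The functions $f_t,g_t$ are Borel, grow at most linearly, and are almost surely continuous at $(\mathsf U_{<t};\mathsf A)$ and $(\mathsf V_{<t};\mathsf B)$, respectively.
\end{assumption}

\subsection{State Evolution}\label{sec:se}

The SE variables are
\[
\mathsf U_t=\mu_{u,t}\mathsf U_*+\mathsf Z_{u,t},\qquad
\mathsf V_t=\mu_{v,t}\mathsf V_*+\mathsf Z_{v,t}.
\]
Here $(\mathsf Z_{u,t})_t$ and $(\mathsf Z_{v,t})_t$ are centered Gaussian sequences with covariances $\Sigma^u$ and $\Sigma^v$, independent of $(\mathsf U_*,\mathsf A)$ and $(\mathsf V_*,\mathsf B)$. Put $\mathsf F_t\triangleq f_t(\mathsf U_{<t};\mathsf A)$, $\mathsf G_t\triangleq g_t(\mathsf V_{<t};\mathsf B)$, and
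\begin{align*}
\alpha_t&\triangleq\E[\mathsf U_*\mathsf F_t],&
\Omega^f_{st}&\triangleq\E[\mathsf F_s\mathsf F_t]-\alpha_s\alpha_t,\\
\beta_t&\triangleq\E[\mathsf V_*\mathsf G_t],&
\Omega^g_{st}&\triangleq\E[\mathsf G_s\mathsf G_t]-\beta_s\beta_t.
\end{align*}
The parameters obey the recursion
\begin{align}
\mu_{u,t}&=\alpha_t\langle F_t\rangle_{\nu_1}+(1+\delta^{-1})\beta_t\langle\sigma\tF_t(\sigma^2)\rangle_{\nu_3},\label{eq:mu}\\
\mu_{v,t}&=\beta_t\langle G_t\rangle_{\nu_2}+(1+\delta)\alpha_t\langle\sigma\tG_t(\sigma^2)\rangle_{\nu_3},\notag\\
\Sigma^u_{st}&=\alpha_s\alpha_t\langle F_sF_t\rangle_{\nu_1}+\Omega^f_{st}\langle F_sF_t\rangle_\mu
+\delta^{-1}\beta_s\beta_t\langle\lambda\tF_s\tF_t\rangle_{\nu_2}+\delta^{-1}\Omega^g_{st}\langle\lambda\tF_s\tF_t\rangle_{\tmu}\notag\\
&\quad+(1+\delta^{-1})\big\langle\sigma\,(\alpha_s\beta_tF_s\tF_t+\alpha_t\beta_sF_t\tF_s)(\sigma^2)\big\rangle_{\nu_3}-\mu_{u,s}\mu_{u,t},\label{eq:Sigma}\\
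\Sigma^v_{st}&=\beta_s\beta_t\langle G_sG_t\rangle_{\nu_2}+\Omega^g_{st}\langle G_sG_t\rangle_{\tmu}
+\delta\alpha_s\alpha_t\langle\lambda\tG_s\tG_t\rangle_{\nu_1}+\delta\,\Omega^f_{st}\langle\lambda\tG_s\tG_t\rangle_\mu\notag\\
&\quad+(1+\delta)\big\langle\sigma\,(\beta_s\alpha_tG_s\tG_t+\beta_t\alpha_sG_t\tG_s)(\sigma^2)\big\rangle_{\nu_3}-\mu_{v,s}\mu_{v,t}.\notag
\end{align}
The diagonal entries $\Sigma^u_{tt},\Sigma^v_{tt}$ are the variances $\sigma_{u,t}^2,\sigma_{v,t}^2$ of \cite{CLM26}. The off-diagonal entries, which are not displayed there, complete the description of the joint law.

\begin{theorem}[State Evolution; {\cite[Theorem 1]{CLM26}}]\label{thm:se}
Under Assumptions~\ref{as:model} and~\ref{as:reg}, the recursion is well defined, and for every fixed $T$ the OAMP iterates satisfy, almost surely,
\begin{align*}
(\us,\bm u_1,\dots,\bm u_T;\bm a)&\wc(\mathsf U_*,\mathsf U_1,\dots,\mathsf U_T;\mathsf A),\\
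(\vs,\bm v_1,\dots,\bm v_T;\bm b)&\wc(\mathsf V_*,\mathsf V_1,\dots,\mathsf V_T;\mathsf B).
\end{align*}
\end{theorem}

\section{Proof of the State Evolution}\label{sec:proof}

\subsection{Gaussian Coupling}

Regard $\R^M$ and $\R^N$ as two orthogonal \emph{blocks} of $\R^L$. Let $\mathbb B$ be the group of block-diagonal orthogonal matrices $\bO=\diag(\bO_1,\bO_2)$, and let $\mathbb G$ be its subgroup fixing $\us$ and $\vs$.

Two lists of vectors with the same Gram matrix differ by a rotation. The next lemma says that this rotation can be taken Haar distributed if, at each position, one of the two lists receives a new Gaussian vector.

\begin{lemma}\label{lem:coupling}
Fix $K$, and let $\cD$ be a random element that determines $\us,\vs$. Let $(\bp_k,\bq_k)_{k\le K}$ be pairs of vectors, each pair lying in one block, with $\bp_1=\bq_1=\us$ and $\bp_2=\bq_2=\vs$. For $k\ge3$, let $\bg_k$ be standard Gaussian in the block of pair $k$ and independent of $(\cD,\bg_{<k})$. Assume:
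\begin{enumerate}[label=(\roman*)]
\item For each $k\ge3$, either $\bp_k$ is a function of $(\cD,\bg_{<k})$ and
\[
\bq_k=s_k\bg_k+\sum_{j<k}c_{kj}\bq_j,
\]
or the same holds with $\bp$ and $\bq$ exchanged. The sum runs over pairs in the same block. The blocks, the alternative and the constants $s_k,c_{kj}$ do not depend on $N$.
\item For all $j,k$, the quantities $\bp_j^\UT\bp_k/N$ and $\bq_j^\UT\bq_k/N$ have the same finite limit.
\end{enumerate}
Then, on an enlarged probability space, there is an $\bO$ that is Haar distributed on $\mathbb G$ given $\cD$ and satisfies $\bO\bp_k\simeq\bq_k$ for all $k$.
\end{lemma}

\begin{proof}
\emph{Reduction.} Replace each pair with $k\ge3$ by $(\bp_k-\sum_jc_{kj}\bp_j,\ \bq_k-\sum_jc_{kj}\bq_j)$. This applies one fixed invertible linear map to both lists, so it affects neither (ii) nor the conclusion. Now one member of pair $k$ is a function of $(\cD,\bg_{<k})$ and the other is $s_k\bg_k$. If $s_k=0$, then $\bp_k\simeq\bq_k\simeq\bm0$ by (ii), and any $\bO$ works for this pair. Discard such pairs and add their $\bg_k$ to $\cD$. For the remaining pairs, Fact~\ref{f:quad} shows that $s_k\bg_k$ is asymptotically orthogonal to the earlier vectors in its list, and that $\|s_k\bg_k\|^2/N$ has a positive limit. The common limiting Gram matrix is therefore $\diag(d_1^2,\dots,d_K^2)$ with all $d_k>0$.

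\emph{Construction.} Take $M>K$. Gram--Schmidt turns the two lists into orthonormal lists $(\bar\bp_k)$ and $(\bar\bq_k)$, with every vector staying in its block. (If a residual vanishes, substitute the first coordinate vector of the block whose residual does not. Almost surely this never happens to a $\bg_k$.) The form of the limiting Gram matrix gives $\bp_k\simeq d_k\sqrt N\bar\bp_k$ and $\bq_k\simeq d_k\sqrt N\bar\bq_k$. Define
\[
\mathbb K_k\triangleq\{\bO\in\mathbb B:\ \bO\bar\bp_j=\bar\bq_j\ \text{ for all }j\le k\}.
\]
This is a coset of the compact group $\mathbb H_k\subset\mathbb B$ that fixes $\bar\bq_1,\dots,\bar\bq_k$. Let $m_k$ be its uniform law, the only probability measure on $\mathbb K_k$ invariant under left multiplication by $\mathbb H_k$. Draw $\bO$ from $m_K$. Then $\bO\bp_k\simeq\bq_k$ for all $k$.

\emph{Law of $\bO$.} We claim that
\begin{equation}\label{eq:mart}
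\E[m_k\mid\cD,\bg_{<k}]=m_{k-1}\qquad(k\ge3).
\end{equation}
Transposition exchanges the two lists, so we may assume $\bq_k=s_k\bg_k$. Condition on $(\cD,\bg_{<k})$ and take $\bm H\in\mathbb H_{k-1}$. Replacing $\bg_k$ by $\bm H\bg_k$ preserves its law, leaves $\bar\bp_k$ unchanged, and turns $\bar\bq_k$ into $\bm H\bar\bq_k$. It therefore translates $m_k$ on the left by $\bm H$. So the left side of \eqref{eq:mart} is an $\mathbb H_{k-1}$-invariant probability measure on $\mathbb K_{k-1}$, which proves the claim. Iterating gives $\E[m_K\mid\cD]=m_2$, the Haar measure on $\mathbb K_2=\mathbb G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:se}}

Fix $T$ and let $\cD\triangleq(\us,\bm a,\vs,\bm b,\bY)$. We use four Gaussian arrays $(\bm\xi_t)$, $(\bm\eta_t)$, $(\bm z_{u,t})$, $(\bm z_{v,t})$ with columns indexed by $t\le T$. They are independent of each other and of $\cD$, and have i.i.d.\ centered rows with covariances $\Omega^f,\Omega^g,\Sigma^u,\Sigma^v$, respectively. We write out the calculations in $\R^M$. Those in $\R^N$ are identical, with $\bY^\UT$ in place of $\bY$.

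\paragraph{Step 1: The matrix step with Gaussian input.}
Set
\begin{align*}
\cf_t&\triangleq\alpha_t\us+\bm\xi_t,&
\cu_t&\triangleq F_t(\bY\bY^\UT)\cf_t+\tF_t(\bY\bY^\UT)\bY\cg_t,\\
\cg_t&\triangleq\beta_t\vs+\bm\eta_t,&
\cv_t&\triangleq G_t(\bY^\UT\bY)\cg_t+\tG_t(\bY^\UT\bY)\bY^\UT\cf_t.
\end{align*}
To include the signal, put $\cf_0\triangleq\us$ and $\mathsf F_0\triangleq\mathsf U_*$, so that $\alpha_0=1$ and $\Omega^f_{0t}=0$. For a matrix $\bA$ of the appropriate shape, determined by $\cD$ and of bounded norm, Fact~\ref{f:quad} gives
\begin{align*}
\cf_s^\UT\bA\cf_t&=\alpha_s\alpha_t\,\us^\UT\bA\us+\Omega^f_{st}\Tr\bA+o(N),\\
\cg_s^\UT\bA\cg_t&=\beta_s\beta_t\,\vs^\UT\bA\vs+\Omega^g_{st}\Tr\bA+o(N),\\
\cf_s^\UT\bA\cg_t&=\alpha_s\beta_t\,\us^\UT\bA\vs+o(N).
\end{align*}
Insert these in the inner products below, and apply Lemma~\ref{lem:spec}(b) together with the identity $\bY^\UT\psi(\bY\bY^\UT)\bY=(\lambda\psi)(\bY^\UT\bY)$. Comparing with \eqref{eq:mu} and \eqref{eq:Sigma} term by term, we obtain
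\begin{equation}\label{eq:gram1}
\begin{aligned}
\tfrac1M\cf_s^\UT\cf_t&\to\alpha_s\alpha_t+\Omega^f_{st},\\
\tfrac1M\cf_s^\UT\cu_t&\to\alpha_s\mu_{u,t}+\Omega^f_{st}\langle F_t\rangle_\mu=\alpha_s\mu_{u,t},\\
\tfrac1M\cu_s^\UT\cu_t&\to\mu_{u,s}\mu_{u,t}+\Sigma^u_{st}.
\end{aligned}
\end{equation}
The equality in the second line is the trace-free condition \eqref{eq:tf}.

This also shows, by induction on $T$, that the recursion is well defined. The SE variables up to time $T-1$ determine $\Omega^f$ up to time $T$. It is positive semidefinite, being the Gram matrix of the variables $\mathsf F_t-\alpha_t\mathsf U_*$, and likewise for $\Omega^g$. The present step uses only these two covariances, and it exhibits $\Sigma^u$ as the limiting Gram matrix of the vectors $(\cu_t-\mu_{u,t}\us)/\sqrt M$.

\paragraph{Step 2: The entrywise step with Gaussian input.}
Set $\bm f_0^\circ\triangleq\us$ and
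\begin{align*}
\bm u_t^\circ&\triangleq\mu_{u,t}\us+\bm z_{u,t},&\bm f_t^\circ&\triangleq f_t(\bm u^\circ_{<t};\bm a),\\
\bm v_t^\circ&\triangleq\mu_{v,t}\vs+\bm z_{v,t},&\bm g_t^\circ&\triangleq g_t(\bm v^\circ_{<t};\bm b).
\end{align*}
By Fact~\ref{f:w2}(c),
\begin{equation}\label{eq:ideal}
(\us,\bm u_1^\circ,\dots,\bm u_T^\circ;\bm a)\wc(\mathsf U_*,\mathsf U_1,\dots,\mathsf U_T;\mathsf A).
\end{equation}
Fact~\ref{f:w2}(a) now gives
\begin{equation}\label{eq:gram2}
\begin{aligned}
\tfrac1M\bm f_s^{\circ\UT}\bm f_t^\circ&\to\alpha_s\alpha_t+\Omega^f_{st},\\
\tfrac1M\bm f_s^{\circ\UT}\bm u_t^\circ&\to\alpha_s\mu_{u,t}+\E[\mathsf F_s\mathsf Z_{u,t}]=\alpha_s\mu_{u,t},\\
\tfrac1M\bm u_s^{\circ\UT}\bm u_t^\circ&\to\mu_{u,s}\mu_{u,t}+\Sigma^u_{st}.
\end{aligned}
\end{equation}
For $t<s$, the equality in the second line is the divergence-free condition \eqref{eq:df}. For $t\ge s$ it follows from that case, because $\mathsf Z_{u,t}$ is a linear combination of $\mathsf Z_{u,<s}$ plus a centered variable independent of $(\mathsf U_*,\mathsf A,\mathsf Z_{u,<s})$. The limits in \eqref{eq:gram1} and \eqref{eq:gram2} coincide.

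\paragraph{Step 3: Matching the two steps.}
Start a list with the pairs $(\us,\us)$ and $(\vs,\vs)$. For $t=1,\dots,T$, append in this order
\[
(\cf_t,\bm f_t^\circ),\qquad(\cg_t,\bm g_t^\circ),\qquad(\cu_t,\bm u_t^\circ),\qquad(\cv_t,\bm v_t^\circ).
\]
Generate each Gaussian array column by column, so that each column is a fixed linear combination of the earlier columns plus a multiple, possibly zero, of a new standard Gaussian vector. Since $\bm\xi_r=\cf_r-\alpha_r\us$, the vector $\cf_t$ has the linear form in Lemma~\ref{lem:coupling}(i), and its partner $\bm f_t^\circ$ depends only on $\cD$ and $\bm z_{u,<t}$. Similarly, $\bm u_t^\circ$ has that linear form, and its partner $\cu_t$ depends only on $\cD,\bm\xi_t,\bm\eta_t$. The pairs in $\R^N$ behave in the same way, so (i) holds. Condition (ii) holds by Steps 1 and 2, since vectors in different blocks are orthogonal. We obtain an $\bO$, Haar on $\mathbb G$ given $\cD$, with
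\begin{equation}\label{eq:match}
\bO_1\cf_t\simeq\bm f_t^\circ,\qquad\bO_2\cg_t\simeq\bm g_t^\circ,\qquad
\bO_1\cu_t\simeq\bm u_t^\circ,\qquad\bO_2\cv_t\simeq\bm v_t^\circ.
\end{equation}

\paragraph{Step 4: Running the algorithm.}
Run \eqref{eq:oamp} on $\bY'\triangleq\bO_1\bY\bO_2^\UT$. We show by induction that its iterates satisfy $\bm u_t\simeq\bm u_t^\circ$ and $\bm v_t\simeq\bm v_t^\circ$. Suppose this holds before time $t$. Apply Fact~\ref{f:w2}(b), and then Fact~\ref{f:w2}(a) with the test function $(f_t(x;a)-f_t(x';a))^2$. Together with \eqref{eq:match}, this gives
\[
f_t(\bm u_{<t};\bm a)\simeq\bm f_t^\circ\simeq\bO_1\cf_t,\qquad\text{and likewise}\qquad
g_t(\bm v_{<t};\bm b)\simeq\bO_2\cg_t.
\]
The matrices in the update have bounded norm, so
\[
\bm u_t=\bO_1F_t(\bY\bY^\UT)\bO_1^\UT f_t(\bm u_{<t};\bm a)+\bO_1\tF_t(\bY\bY^\UT)\bY\bO_2^\UT g_t(\bm v_{<t};\bm b)
\simeq\bO_1\cu_t\simeq\bm u_t^\circ.
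\]
The same argument gives $\bm v_t\simeq\bm v_t^\circ$. By \eqref{eq:ideal} and Fact~\ref{f:w2}(b), the conclusion of the theorem holds for $\bY'$.

\paragraph{Step 5: Removing the rotation.}
Write $S\triangleq(\us,\bm a,\vs,\bm b)$. Since $\bO$ fixes the signals,
\[
\bY'=\frac{\theta}{\sqrt{MN}}\,\us\vs^\UT+\bO_1\bW\bO_2^\UT.
\]
Given $S$, the matrix $\bO$ is independent of $\bW$, and $\bW$ is RI. Hence $(S,\bY')$ has the same law as $(S,\bY)$ for each $N$. We may therefore take $(S,\bY')$ to be the original data, and draw the other variables of the construction from their conditional law given $(S,\bY')$ \cite[Theorem 6.10]{Kal02}. This changes only the coupling between different dimensions, and the almost sure limits above are unaffected. Indeed, Facts~\ref{f:quad} and~\ref{f:w2} hold for every such coupling, and the quantities in Lemma~\ref{lem:spec} are exactly the same for $\bY$ and $\bY'$. \qed

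\begin{remark}
The proof uses the observation only through its invariance under $\mathbb G$ given $S$, the bound on its norm, and the five limits in Lemma~\ref{lem:spec}(b). It applies to any random matrix with these properties.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:spec}}\label{app:spec}

Eventually $\|\bY\|_\op<R\triangleq C+\theta+1$. The differences $\bY\bY^\UT-\bW\bW^\UT$ and $\bY^\UT\bY-\bW^\UT\bW$ have rank at most two. By interlacing, the spectral laws of $\bY\bY^\UT$ and $\bY^\UT\bY$ tend to $\mu$ and $\tmu$.

\emph{(a)} Let $\widehat\bW$ be the dilation of $\bW$, and put $\bm E\triangleq[\widehat{\bm u}_*/\sqrt M,\ \widehat{\bm v}_*/\sqrt N]$ and $J\triangleq\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Then $\widehat\bY=\widehat\bW+\theta\bm EJ\bm E^\UT$. For rational $z>R$, define
\[
Q_W\triangleq\bm E^\UT(z-\widehat\bW)^{-1}\bm E,\qquad Q_Y\triangleq\bm E^\UT(z-\widehat\bY)^{-1}\bm E.
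\]
The diagonal blocks of $(z-\widehat\bW)^{-1}$ are $z(z^2-\bW\bW^\UT)^{-1}$ and $z(z^2-\bW^\UT\bW)^{-1}$, and its upper right block is $(z^2-\bW\bW^\UT)^{-1}\bW$. We can write $\bm U^\UT\us=\|\us\|\bg/\|\bg\|$ and $\bm V^\UT\vs=\|\vs\|\bg'/\|\bg'\|$, with independent standard Gaussian vectors $\bg,\bg'$ that are independent of $\bm\sigma$. Fact~\ref{f:quad} gives
\[
Q_W\to\diag(w_1,w_2),\qquad w_1\triangleq z\cS_\mu(z^2),\quad w_2\triangleq z\cS_{\tmu}(z^2).
\]
Here $w_1w_2=\mathcal C(z^2)$, and $0\le\theta w_i\le\theta/(z-C)<1$. The resolvent identity reads $Q_Y=Q_W+\theta Q_WJQ_Y$, so
\[
Q_Y\to\frac1{1-\theta^2w_1w_2}\begin{bmatrix}w_1&\theta w_1w_2\\ \theta w_1w_2&w_2\end{bmatrix}.
\]
The diagonal entries of $Q_Y$ are $z\cS_{\nu_{M,1}}(z^2)$ and $z\cS_{\nu_{N,2}}(z^2)$, and its off-diagonal entry is $L\,\cS_{\nu_{L,3}}(z)/\sqrt{MN}$. The three measures have bounded total variation and are eventually supported in a fixed compact set. Every subsequential weak limit has the stated Stieltjes transform at the points just considered, hence off the real axis by analytic continuation. This determines the limit and proves (a).

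\emph{(b)} The first four limits follow from the portmanteau theorem. The fifth quantity equals $\langle\sigma\psi(\sigma^2)\rangle_{\nu_{L,3}}$. Write $4\nu_{L,3}=\rho_+-\rho_-$, where $\rho_\pm$ are the positive spectral measures of $\widehat\bY$ at the vectors $(\widehat{\bm u}_*\pm\widehat{\bm v}_*)/\sqrt L$. Because $\widehat\bY^2$ is block diagonal, the map $\sigma\mapsto\sigma^2$ sends both $\rho_\pm$ to $(M\nu_{M,1}+N\nu_{N,2})/L$. Thus $\sigma\psi(\sigma^2)$ is continuous almost everywhere for every subsequential limit of $\rho_\pm$, and the portmanteau theorem applies again. \qed

\section{Proofs of Facts~\ref{f:quad} and~\ref{f:w2}}\label{app:facts}

\emph{Fact~\ref{f:quad}.} Condition on $(\bA,\bm x)$. When $\|\bA\|_\op\le r$ and $\|\bm x\|\le r\sqrt N$, each of the three variables has fourth moment at most $C_rN^2$. On this event it exceeds $\varepsilon N$ in absolute value with probability $O(N^{-2})$. Apply the Borel--Cantelli lemma for each integer $r$ and rational $\varepsilon>0$.

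\emph{Fact~\ref{f:w2}.} Wasserstein-2 convergence is equivalent to weak convergence together with convergence of second moments, and it makes $\|x\|^2$ uniformly integrable \cite[Definition 6.8 and Theorem 6.9]{Vil09}. Part (a) follows by truncating $h$ and using the portmanteau theorem. For (b), match the rows of $(\bm X,\bm X')$ with those of $(\bm X,\bm X)$. For (c), let $h$ be bounded and Lipschitz. By Hoeffding's inequality given $\bm X$ and the Borel--Cantelli lemma, the row average of $h(\bm X,\bm Z)$ differs by $o(1)$ from that of the bounded Lipschitz function $x\mapsto\E h(x,\mathsf Z)$. The latter average tends to $\E h(\mathsf X,\mathsf Z)$. A countable family of such $h$ gives weak convergence, and Fact~\ref{f:quad} gives the second moments. \qed

\section{Matrix Denoisers with a Jump at the Origin}\label{app:jump}

This appendix is not needed for Theorem~\ref{thm:se}. Let $\delta<1$, so that $\tmu$ has an atom at $0$.

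\emph{Regularity cannot simply be dropped.} Let $\theta>0$ and $0\notin\operatorname{supp}\mu$, and let $\bW$ have rank $M-1$, as Assumption~\ref{as:model} allows. The left null vector of $\bW$ is almost surely not orthogonal to $\us$, so $\bY\bm x=\bm0$ forces $\vs^\UT\bm x=0$. Take $g_1(\bm b)=\bm b=\vs$, $\tG_1=0$, and the trace-free denoiser $G_1=\bm1_{\{0\}}-(1-\delta)$. Then $\vs^\UT\bm v_1/N\to-(1-\delta)$. The recursion instead predicts $\nu_2(\{0\})-(1-\delta)$, and Lemma~\ref{lem:spec}(a) gives
\[
\nu_2(\{0\})=\frac{1-\delta}{1-\theta^2(1-\delta)\cS_\mu(0)}>0.
\]

\emph{A jump at $0$ is harmless if $\bW\bW^\UT\succeq c\bm I$ for a fixed $c>0$.} This case matters because the optimal denoisers of \cite{CLM26} are defined separately at $0$. Let $\bm P$ project onto $\vs^\perp$, and let $\bm\Pi$ project onto the row space of $\bW$. Then
\[
\bY\bY^\UT\succeq\bY\bm P\bY^\UT=\bW\bm P\bW^\UT\succeq c\big(1-\|\bm\Pi\vs\|^2/\|\vs\|^2\big)\bm I,
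\]
and the ratio tends to $\delta$ by Fact~\ref{f:quad}. So for some $c'>0$, neither $\bY\bY^\UT$ nor $\bY^\UT\bY$ has an eigenvalue in $(0,2c')$ when $N$ is large. Redefine each matrix denoiser on $(0,c')$ to equal its value at $0$. This removes the jump and changes neither the iterates nor the SE, so Theorem~\ref{thm:se} applies.

\end{document}
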